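\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.8cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bff}{\mathbf{f}}

\begin{document}

\title{The Optimal Bound for the Factor Complexity\\ of Arnoux-Rauzy-Poincar\'e Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
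The Arnoux-Rauzy-Poincar\'e continued fraction algorithm associates an $S$-adic
word on three letters with each totally irrational frequency vector. Berth\'e
and Labb\'e bounded the factor complexity of these words by
$p(n)\leq\frac52n+1$, and their experiments suggested that the largest value of
$\limsup p(n)/n$ is $2.26079\ldots$, reached by a certain substitutive word. We
prove that $p(n)\leq\frac{34}{15}n+1$ and that the constant
$\frac{34}{15}=2.2666\ldots$ is optimal. It is the value of $\limsup p(n)/n$ for
almost every frequency vector, and the values of this upper limit fill the
interval $[2,\frac{34}{15}]$. We also find the largest value of
$\liminf p(n)/n$. It is the cubic number $2.07959\ldots$, it is isolated, and it
is reached by the substitutive word singled out by Berth\'e and Labb\'e.
\end{abstract}

\section{Introduction}

A multidimensional continued fraction algorithm expands a vector into a sequence
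of non-negative integer matrices. If each matrix is replaced by a substitution,
the expansion becomes the directive sequence of an $S$-adic word (see
\cite{BD14}). For the classical algorithm this produces the Sturmian words, which
have $p(n)=n+1$ factors of length $n$. On three letters, the growth of the factor
complexity $p(n)$ depends on the algorithm.

The Arnoux-Rauzy algorithm gives complexity $2n+1$ \cite{AR91}, but it applies
only to a null set of vectors. The Arnoux-Rauzy-Poincar\'e algorithm extends it
to the whole simplex by using a Poincar\'e step whenever no Arnoux-Rauzy step is
available. For the resulting words, Berth\'e and Labb\'e proved first that
$p(n)\leq3n+1$ \cite{BL13}, and then that
\[
p(n+1)-p(n)\in\{2,3\}\quad\text{and}\quad 2n+1\leq p(n)\leq\tfrac52n+1
\]
\cite[Theorem 1]{BL15}. They pointed out that $\frac52$ is not sharp. On the
basis of numerical experiments, they proposed as the worst case the fixed point
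of the substitution $\pi_{23}\alpha_1$ (see Section~\ref{sec:algo} for the
notation), for which $\limsup p(n)/n\approx2.26079201$ \cite[Section 7]{BL15}.

Other algorithms have been studied since. Cassaigne, Labb\'e and Leroy
\cite{CLL17,CLL22} obtained complexity $2n+1$ with a different algorithm, and
Garrity and Osterman \cite{GO24} proved the bound $3n$ for the triangle map. For
the Arnoux-Rauzy-Poincar\'e algorithm, $\frac52n+1$ is the bound quoted in
\cite{GO24}, and we know of no better one. Our main result gives the optimal
slope, together with the optimal constant term for large $n$.

\begin{theorem}[\bf Optimal Bound]\label{thm:main}
Let $\bu$ be a word generated by the Arnoux-Rauzy-Poincar\'e algorithm from a
totally irrational vector. Its factor complexity satisfies
\[
2n+1\leq p(n)\leq\frac{34}{15}\,n+1\quad\text{for all }n\geq0,
\qquad
p(n)\leq\frac{34n+1}{15}\quad\text{for all }n\geq26.
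\]
Conversely, for every $n\geq26$ there is such a word with
$p(n)>\frac{34n+1}{15}-3$. If moreover $n\equiv11\pmod{15}$, there is one with
$p(n)=\frac{34n+1}{15}$.
\end{theorem}

The constant $\frac{34}{15}$ exceeds the value proposed in \cite{BL15}. It is
also optimal for individual words, and even for typical ones.

\begin{theorem}[\bf Upper Growth Rate]\label{thm:upper}
For Lebesgue almost every frequency vector,
\[
\limsup_{n\to\infty}\frac{p(n)}n=\frac{34}{15}
\qquad\text{and}\qquad
\liminf_{n\to\infty}\frac{p(n)}n=2.
\]
The set of values taken by $\limsup p(n)/n$ over all totally irrational vectors
is the interval $[2,\frac{34}{15}]$.
\end{theorem}

The fixed point of $\pi_{23}\alpha_1$ turns out to be extremal for the lower
limit instead. Let $\lambda=4.07959\ldots$ be the real root of $X^3-5X^2+4X-1$.

\begin{theorem}[\bf Lower Growth Rate]\label{thm:lower}
The maximum of $\liminf p(n)/n$ over all totally irrational vectors is
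$\lambda-2$. More precisely, if the directive sequence ends with
$(\pi_{jk}\alpha_i)^\infty$ for some $\{i,j,k\}=\{1,2,3\}$, then
\[
\liminf_{n\to\infty}\frac{p(n)}n=\lambda-2=2.07959\ldots,
\qquad
\limsup_{n\to\infty}\frac{p(n)}n=2+\frac{\lambda}{\lambda^2-1}=2.26079\ldots
\]
In all other cases, $\liminf p(n)/n\leq\frac{33}{16}=2.0625$.
\end{theorem}

We start from the description of bispecial factors in \cite{BL15}, where strong
and weak factors are shown to come in pairs. That paper compares the
abelianizations of these factors coordinate by coordinate. We compute their
lengths exactly, by means of five integers that change linearly from one
Poincar\'e step to the next. Up to a partial order given by the triangle
inequalities, there are only five transitions to consider. The upper bound then
follows from a small system of linear inequalities preserved by these
transitions. No computer calculation is needed.

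Section~\ref{sec:algo} recalls the algorithm and its automaton, and
Section~\ref{sec:complexity} recalls the link between complexity and bispecial
factors. An exact formula for $p(n)$ is obtained in Section~\ref{sec:bispecial}.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and
Theorems~\ref{thm:upper} and~\ref{thm:lower} in Section~\ref{sec:rates}. The
appendix contains the proof of a measure-theoretic lemma.

\section{The Arnoux-Rauzy-Poincar\'e Algorithm}\label{sec:algo}

\subsection{The algorithm and its words}

Let $\A=\{1,2,3\}$. The symbols $i,j,k$ always denote the three letters in some
order. The set $\Sub$ consists of the three \emph{Arnoux-Rauzy substitutions} and
the six \emph{Poincar\'e substitutions}
\[
\alpha_k\colon i\mapsto ik,\ j\mapsto jk,\ k\mapsto k,
\qquad\qquad
\pi_{jk}\colon i\mapsto ijk,\ j\mapsto jk,\ k\mapsto k.
\]
A word $W\in\Sub^*$ also stands for the composition of its letters, and $M_W$
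denotes the incidence matrix of this composition.

Let $\Delta=\{\bff\in\RR_{\geq0}^3: f_1+f_2+f_3=1\}$. A vector $\bff\in\Delta$ is
\emph{totally irrational} if its coordinates are linearly independent over $\QQ$.
Given such a vector, name the letters so that $f_i<f_j<f_k$. The algorithm
selects $\sigma=\alpha_k$ if $f_k>f_i+f_j$, and $\sigma=\pi_{jk}$ otherwise. It
then starts again from the normalization of $M_\sigma^{-1}\bff$, which is totally
irrational. In the order $(i,j,k)$, the vector $M_\sigma^{-1}\bff$ is
$(f_i,f_j,f_k-f_i-f_j)$ in the first case and $(f_i,f_j-f_i,f_k-f_j)$ in the
second.

The selected substitutions form the \emph{directive sequence}
$(\sigma_r)_{r\geq0}$ of $\bff$. For a fixed letter $a$, put
\[
\bu^{(r)}=\lim_{s\to\infty}\sigma_r\sigma_{r+1}\cdots\sigma_s(a^\infty),
\qquad \bu=\bu^{(0)}.
\]
We say that $\bu$ is \emph{generated} from $\bff$. We have
$\bu^{(r)}=\sigma_r(\bu^{(r+1)})$. By \cite[Section 2.4]{BL15}, for every $r$ some
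product $\sigma_r\cdots\sigma_s$ has a positive incidence matrix. Hence each
$\bu^{(r)}$ is uniformly recurrent and contains the three letters, and its set of
factors does not depend on $a$.

\subsection{The automaton}

The automaton $\G$ of \cite[Section 2.3]{BL15} has an initial state, which we
call $O$, and six further states $H_{jk}$. Its transitions are
\begin{gather*}
O\xrightarrow{\alpha_k}O,\qquad O\xrightarrow{\pi_{jk}}H_{jk},\qquad
H_{jk}\xrightarrow{\alpha_j}H_{jk},\qquad H_{jk}\xrightarrow{\alpha_i}O,\\
H_{jk}\xrightarrow{\pi_{ki}}H_{ki},\qquad
H_{jk}\xrightarrow{\pi_{ij}}H_{ij},\qquad
H_{jk}\xrightarrow{\pi_{ji}}H_{ji}.
\end{gather*}
A finite or infinite word over $\Sub$ is \emph{admissible} if it labels a path
starting at $O$. A finite admissible word is a \emph{loop} if this path ends at
$O$.

Attach to the states the cones $C(O)=\RR^3_{\geq0}$ and
$C(H_{jk})=\{\bff\in\RR^3_{\geq0}:f_k\leq f_i\}$. By the definition of the
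algorithm, each cone $C(X)$ is the union of the cones $M_\sigma C(Y)$ over the
transitions $X\xrightarrow{\sigma}Y$. These cones have disjoint interiors, and
$\sigma$ is selected in the interior of $M_\sigma C(Y)$. Thus directive sequences
are admissible. If $W$ is admissible and ends at the state $X$, its
\emph{cylinder} is the closed triangle
\[
[W]=\Delta\cap M_WC(X).
\]
It has non-empty interior. A totally irrational vector belongs to $[W]$ if and
only if its directive sequence begins with $W$.

The next lemma will let us build totally irrational vectors with a prescribed
behaviour.

\begin{lemma}\label{lem:avoid}
Let $U$ be a loop and $\phi$ a non-zero linear form on $\RR^3$. There exist
$k\in\A$ and $h\geq0$ such that $\phi$ has no zero in $[U\alpha_k^h]$.
\end{lemma}

\begin{proof}
The row vector $c=\phi M_U$ has an entry $c_k\neq0$. The entries of
$\phi M_{U\alpha_k^h}$ are $c_i+hc_k$, $c_j+hc_k$ and $c_k$. For large $h$ they
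are all positive or all negative.
\end{proof}

\begin{lemma}[\bf Typical directive sequences]\label{lem:typical}
For almost every $\bff\in\Delta$ and every loop $W$, there are infinitely many
loops $U$ such that $UW$ is a prefix of the directive sequence of $\bff$.
\end{lemma}

This statement is close to the ergodicity of the algorithm, which is due to
Fougeron \cite{Fou20}. A short direct proof is given in the appendix.

\subsection{Length vectors and a partial order}

The \emph{length vector} of $W\in\Sub^*$ is $\ell(W)=(|W(1)|,|W(2)|,|W(3)|)$. If
$\ell(W)=(x,y,z)$ in the order $(i,j,k)$, and $L=x+y+z$, then in the same order
\begin{align}
\ell(W\alpha_k)&=(x+z,\ y+z,\ z),\qquad \ell(W\pi_{jk})=(L,\ y+z,\ z),\label{eq:step}\\
\ell(W\pi_{jk}\alpha_j^h\alpha_i)&=(L,\ L+y+z,\ L+z)+h(y+z)(1,1,2)\qquad(h\geq0).\label{eq:return}
\end{align}

For $v,w\in\RR^3$, write $v\succeq w$ if $v-w$ is a non-negative combination of
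$(0,1,1)$, $(1,0,1)$ and $(1,1,0)$. Equivalently, the entries of $v-w$ satisfy
the three triangle inequalities. This order is invariant under permutations of
the coordinates. A linear form is non-decreasing for $\succeq$ if and only if any
two of its coefficients have a non-negative sum. We call such a form
\emph{monotone}.

By \eqref{eq:step}, we have $\ell(W\alpha_k)\succeq\ell(W)$. Both $(1,1,1)$ and
the vector \eqref{eq:return} satisfy the triangle inequalities. Considering the
last return to $O$ from another state, if there is one, we get
\begin{equation}\label{eq:loop}
\ell(U)\succeq0\quad\text{for every loop }U.
\end{equation}

\section{Factor Complexity and Extensions}\label{sec:complexity}

Let $\bv$ be a recurrent infinite word in which the three letters occur, and let
$p(n)$ be the number of its factors of length $n$. The \emph{rows} of a word $w$
in $\bv$ are the sets
\[
R_a=\{b\in\A: awb\text{ is a factor of }\bv\},\qquad a\in\A.
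\]
For a factor $w$, let $d^-(w)$ be the number of non-empty rows and $d^+(w)$ the
cardinality of their union. The factor is \emph{left special} if $d^-(w)\geq2$,
and \emph{bispecial} if in addition $d^+(w)\geq2$. Its \emph{multiplicity} is
\[
m(w)=|R_1|+|R_2|+|R_3|-d^-(w)-d^+(w)+1.
\]
This number vanishes unless $w$ is bispecial. The factor is \emph{strong} if
$m(w)>0$ and \emph{weak} if $m(w)<0$. If $w$ has exactly two non-empty rows $R$
and $R'$, then
\begin{equation}\label{eq:tworows}
m(w)=|R\cap R'|-1.
\end{equation}

Cassaigne's formula (\cite{Cas97}, \cite[Theorem 4.5.4]{CN10}) states that
$p(n+2)-2p(n+1)+p(n)$ is the sum of the multiplicities of the factors of length
$n$. Write $s^+=\max(s,0)$. Since $p(0)=1$ and $p(1)=3$, summing twice gives
\begin{equation}\label{eq:cassaigne}
p(n)=2n+1+\sum_w m(w)\,(n-1-|w|)^+,
\end{equation}
where $w$ ranges over the factors of $\bv$.

\section{Lengths of Strong and Weak Bispecial Factors}\label{sec:bispecial}

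From now on, $\bu$ is generated from a totally irrational vector with directive
sequence $(\sigma_r)_{r\geq0}$. We put $\tau_r=\sigma_0\cdots\sigma_{r-1}$ and
$\ell_r(a)=|\tau_r(a)|$. The goal of this section is to express $p(n)$ in terms
of these lengths.

\subsection{Parameters of the Poincar\'e steps}

Let $r_1<r_2<\cdots$ be the positions of the Poincar\'e substitutions in the
directive sequence. There may be finitely many, or none. Write
$\sigma_{r_t}=\pi_{j_tk_t}$, let $i_t$ be the third letter, and set
\[
(x_t,y_t,z_t)=\bigl(\ell_{r_t}(i_t),\ \ell_{r_t}(j_t),\ \ell_{r_t}(k_t)\bigr),
\qquad L_t=x_t+y_t+z_t.
\]

\begin{definition}[\bf Critical index]\label{def:param}
An index $t$ is \emph{critical} if $r_{t+1}$ exists and $k_{t+1}=k_t$. We define
integers $d_t$ and $e_t$ by $(d_1,e_1)=(y_1,0)$ and
\[
(d_{t+1},e_{t+1})=
\begin{cases}
(y_{t+1},\ e_t+d_t)&\text{if }k_t=k_{t+1},\\
(y_{t+1}+d_t,\ e_t)&\text{if }k_t=j_{t+1},\\
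(y_{t+1}-d_t,\ e_t)&\text{if }k_t=i_{t+1}.
\end{cases}
\]
We also put $d_0=e_0=0$. For a critical index $t$, we set
$n_t=\frac12(L_{t+1}-1-e_t-d_t)$.
\end{definition}

Thus $e_t$ is the sum of the $d_s$ over the critical indices $s<t$.

\begin{lemma}\label{lem:d}
For every $t\geq1$, we have $0<d_t<y_t+z_t$. If $t$ is critical, then the word
between the positions $r_t$ and $r_{t+1}$ begins with
$\alpha_{j_t}^h\alpha_{i_t}$ for some $h\geq0$, and
\begin{equation}\label{eq:critical}
\min(x_{t+1},y_{t+1},z_{t+1})\geq L_t,\qquad L_{t+1}\geq3x_t+4y_t+5z_t.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is clear when $d_t=y_t$, in particular for $t=1$. Assume that it
holds for $t$. By \eqref{eq:step}, $\ell_{r_{t+1}}(a)\geq y_t+z_t>d_t$ for both
letters $a\neq k_t$. Hence $z_{t+1}>d_t$ if $k_t=j_{t+1}$, and $y_{t+1}>d_t$ if
$k_t=i_{t+1}$. The claim follows for $t+1$.

No transition labelled $\pi_{jk}$ or $\pi_{ik}$ leaves $H_{jk}$. So if $t$ is
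critical, the path returns to $O$ before the next Poincar\'e step. This gives the
prefix $\alpha_{j_t}^h\alpha_{i_t}$, and \eqref{eq:critical} follows from
\eqref{eq:return}.
\end{proof}

\subsection{Extended images}

An \emph{extended image} of a word $v$ is the word $k\alpha_k(v)$ under
$\alpha_k$, and either of the words $k\pi_{jk}(v)$ and $jk\pi_{jk}(v)$ under
$\pi_{jk}$. The next lemma collects facts from \cite[Section 4]{BL15}. We include
the short proof.

\begin{lemma}[\bf Desubstitution]\label{lem:desub}
Let $\bv$ be a recurrent word containing the three letters, and let
$\sigma\in\{\alpha_k,\pi_{jk}\}$. Rows are listed in the order $(i,j,k)$.
\begin{enumerate}[\rm(i)]
\item The rows of the empty word in $\sigma(\bv)$ are $(\{k\},\{k\},\A)$ if
$\sigma=\alpha_k$, and $(\{j\},\{k\},\A)$ if $\sigma=\pi_{jk}$.
\item If $v$ has rows $(R_i,R_j,R_k)$ in $\bv$, then the rows of its extended
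images in $\sigma(\bv)$ are
\[
k\alpha_k(v)\colon(R_i,R_j,R_k),\qquad
k\pi_{jk}(v)\colon(\emptyset,R_i\cup R_j,R_k),\qquad
jk\pi_{jk}(v)\colon(R_i,\emptyset,R_j).
\]
\item Every non-empty bispecial factor of $\sigma(\bv)$ is an extended image of
a unique word $v$. This word is a shorter bispecial factor of $\bv$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each letter $a$, the word $\sigma(a)$ begins with $a$, ends with $k$, and
contains no other $k$. This gives (i). It also shows that the occurrences of
$k\sigma(v)b$ in $\sigma(\bv)$ correspond to the occurrences of the words $avb$
in $\bv$, the initial $k$ being the last letter of $\sigma(a)$. Reading the
letters that precede it in $k\sigma(a)$ gives (ii).

By (i), only $k$ can be followed by two different letters. So a non-empty
bispecial factor ends with $k$. Cutting it after its first $k$, we write it
uniquely as $s\sigma(v)$, where $s$ is a non-empty suffix of the image of a
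letter. The first letter of $s$ is left special. By (i), this forces $s=k$ if
$\sigma=\alpha_k$, and $s\in\{k,jk\}$ if $\sigma=\pi_{jk}$. Finally, $v$ is
bispecial by (ii).
\end{proof}

A \emph{descendant} of a factor $v$ of $\bu^{(r)}$ is a factor of $\bu$ obtained
from $v$ by taking extended images under $\sigma_{r-1},\dots,\sigma_0$ in turn.
By (iii), every bispecial factor of $\bu$ is a descendant of the empty word of
$\bu^{(r)}$ for a unique $r$, called its \emph{age}, and through a unique chain
of extended images.

We now keep track of the length added on the left along such a chain. Common
suffixes of images of letters play a similar role in \cite{GLL21}. Define
$\gamma_0(a)=0$ for $a\in\A$, and
\begin{equation}\label{eq:gamma}
\begin{aligned}
&\text{if }\sigma_r=\alpha_k:
&&\gamma_{r+1}(a)=\gamma_r(a)+\ell_r(k)\quad(a\in\A),\\
&\text{if }\sigma_r=\pi_{jk}:
&&\gamma_{r+1}(i)=\gamma_{r+1}(j)=\gamma_r(i)+\ell_r(k),\quad
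\gamma_{r+1}(k)=\gamma_r(j)+\ell_r(j)+\ell_r(k).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:tworows}
Let $v$ be a factor of $\bu^{(r)}$ whose only empty row is $R_a$. Then $v$ has
exactly one left special descendant. It has the same two non-empty rows as $v$,
up to their labels, and its length is $|\tau_r(v)|+\gamma_r(a)$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:desub} (ii). A factor that is not left special has no left
special extended image. Under $\alpha_k$, the rows do not change. Under
$\pi_{jk}$, if $a\in\{i,j\}$, the only left special extended image is
$k\pi_{jk}(v)$, and its empty row is that of $i$. If $a=k$, it is
$jk\pi_{jk}(v)$, and its empty row is that of $j$. In each case the two non-empty
rows are kept. The lemma follows by induction on $r$, the lengths being given by
\eqref{eq:gamma}.
\end{proof}

The next identity extends the classical formula for the lengths of the bispecial
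factors of Arnoux-Rauzy words, which is the case $t=0$.

\begin{lemma}\label{lem:gamma}
Let $t\geq0$ be the number of Poincar\'e substitutions among
$\sigma_0,\dots,\sigma_{r-1}$, and let $g_r=\min_a\gamma_r(a)$. Then
$\gamma_r(a)=g_r$ for all $a$, except that $\gamma_r(k_t)=g_r+d_t$ when $t\geq1$.
Moreover,
\begin{equation}\label{eq:conservation}
2g_r+d_t+e_t=\ell_r(1)+\ell_r(2)+\ell_r(3)-3.
\end{equation}
\end{lemma}

\begin{proof}
The statement holds for $r=0$. A step $\sigma_r=\alpha_k$ adds $\ell_r(k)$ to
each $\gamma_r(a)$, and $2\ell_r(k)$ to both sides of \eqref{eq:conservation}.

Now consider the step $r=r_t$, with $t\geq1$. By \eqref{eq:gamma} and the
induction hypothesis,
\[
\gamma_{r+1}(k_t)-\gamma_{r+1}(i_t)=y_t+\gamma_r(j_t)-\gamma_r(i_t)=d_t>0.
\]
The right side of \eqref{eq:conservation} increases by $y_t+2z_t$. If $t\geq2$
and $k_{t-1}=i_t$, then $g$ increases by $z_t+d_{t-1}$ and $d+e$ increases by
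$y_t-2d_{t-1}$. In all other cases, $g$ increases by $z_t$ and $d+e$ increases by
$y_t$. So the left side also increases by $y_t+2z_t$.
\end{proof}

\subsection{An exact formula}

The classification of multiplicities in the following proof is that of
\cite[Section 4.4]{BL15}, and the alternation of strong and weak factors is
proved in \cite[Section 5.1]{BL15}. What we add is the value of their lengths.

\begin{proposition}[\bf Complexity formula]\label{prop:formula}
For all $n\geq0$,
\[
p(n)=2n+1+\sum_{t\ \mathrm{critical}}\min\bigl(d_t,\ (n-n_t)^+\bigr).
\]
The $n_t$ are positive integers, and $n_s+d_s<n_t$ for all critical indices $s<t$.
\end{proposition}

\begin{proof}
We list the left special descendants of the empty word of $\bu^{(r)}$. By
Lemma~\ref{lem:desub} (i), one row of this empty word is $\A$ and the other two
are singletons. If $\sigma_0,\dots,\sigma_{r-1}$ are all Arnoux-Rauzy
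substitutions, there is a single descendant. It has the same rows, so its
multiplicity is $0$.

Otherwise, let $t$ be the largest index with $r_t<r$, and write
$(i,j,k)=(i_t,j_t,k_t)$. The Arnoux-Rauzy substitutions
$\sigma_{r-1},\dots,\sigma_{r_t+1}$ turn the empty word into a factor $v$ of
$\bu^{(r_t+1)}$ with the same rows $(R_i,R_j,R_k)$. By the first line of
\eqref{eq:gamma},
\[
|\tau_{r_t+1}(v)|=\gamma_r(a)-\gamma_{r_t+1}(a)\qquad(a\in\A).
\]
Apply Lemma~\ref{lem:tworows} to the factors $k\pi_{jk}(v)$ and $jk\pi_{jk}(v)$
of $\bu^{(r_t)}$. We get exactly two left special descendants $w$ and $w'$. By
\eqref{eq:gamma}, Lemma~\ref{lem:gamma} and \eqref{eq:tworows}, they satisfy
\begin{align*}
|w|&=\gamma_r(i)=g_r,& m(w)&=|(R_i\cup R_j)\cap R_k|-1,\\
|w'|&=\gamma_r(k)=g_r+d_t,& m(w')&=|R_i\cap R_j|-1.
\end{align*}
If $R_i=\A$ or $R_j=\A$, both multiplicities vanish. If $R_k=\A$, then
$\sigma_r\in\{\alpha_k,\pi_{jk},\pi_{ik}\}$. For $\sigma_r=\alpha_k$ we have
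$R_i=R_j$, and again both vanish. In the two remaining cases $R_i\neq R_j$, so
$m(w)=1$ and $m(w')=-1$.

These two cases occur exactly when $t$ is critical and $r=r_{t+1}$. Then
$g_r=n_t-1$ by \eqref{eq:conservation}. The pair $w,w'$ contributes
$(n-n_t)^+-(n-n_t-d_t)^+$ to \eqref{eq:cassaigne}, which proves the formula.

Finally, the proof of Lemma~\ref{lem:gamma} shows that $(g_r)$ is increasing. If
$s$ is critical, it increases by $z_{s+1}$ at the step $r_{s+1}$, and
$z_{s+1}\geq L_s>d_s$ by Lemma~\ref{lem:d}. Hence $n_t>n_s+d_s$ for every
critical $t>s$.
\end{proof}

Let $q(n)=p(n)-2n-1$. By Proposition~\ref{prop:formula}, the function $q$ starts
at $0$, has slope $1$ on the disjoint intervals $[n_t,n_t+d_t]$, and has slope $0$
elsewhere. For each critical index $t$,
\begin{equation}\label{eq:peak}
q(n_t)=e_t,\qquad q(n_t+d_t)=e_t+d_t,\qquad 2(n_t+d_t)=L_{t+1}-1-e_t+d_t.
\end{equation}

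\begin{corollary}\label{cor:limits}
For a critical index $t$, put
\[
\rho_t^-=\frac{2e_t}{L_{t+1}-e_t-d_t},\qquad
\rho_t^+=\frac{2(e_t+d_t)}{L_{t+1}-e_t+d_t}.
\]
If there are finitely many critical indices, then $p(n)/n\to2$. Otherwise, with
$t$ ranging over the critical indices,
\[
\liminf_{n\to\infty}\frac{p(n)}n=2+\liminf_{t\to\infty}\rho_t^-,\qquad
\limsup_{n\to\infty}\frac{p(n)}n=2+\limsup_{t\to\infty}\rho_t^+.
\]
\end{corollary}

\begin{proof}
In the first case $q$ is bounded. In general $0\leq q(n)\leq n$, so $q(n)/n$ is
non-decreasing where $q$ has slope $1$ and non-increasing where it has slope $0$.
By \eqref{eq:peak}, $\rho_t^-$ and $\rho_t^+$ are the values of
$q(n)/(n+\frac12)$ at $n_t$ and at $n_t+d_t$.
\end{proof}

\begin{example}\label{ex:extremal}
Let $h\geq1$, and suppose that the directive sequence begins with the admissible
word
\[
\alpha_3^{h-1}\,\pi_{23}\,\alpha_1\,\pi_{23}\,\alpha_1\,\pi_{23}.
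\]
The indices $1$ and $2$ are critical. We have $(x_1,y_1,z_1)=(h,h,1)$,
$(x_2,y_2,z_2)=(2h+1,3h+2,2h+2)$ and $L_3=28h+21$. So $e_2=h$, $d_2=3h+2$ and
$n_2+d_2=15h+11$. Therefore
\[
q(15h+11)=4h+2\qquad\text{and}\qquad p(15h+11)=34h+25.
\]
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In Sections~\ref{sec:five} and~\ref{sec:invariant}, we write $x,y,z,L,d,e$ for
the parameters of index $t$, and use primes for those of index $t+1$.

\subsection{Five transitions}\label{sec:five}

Infinitely many words can separate two consecutive Poincar\'e steps. The order
$\succeq$ reduces them to five cases.

\begin{lemma}[\bf Transitions]\label{lem:transitions}
We have $(x_1,y_1,z_1)\succeq(1,1,1)$. If $\sigma_{r_t}=\pi_{jk}$ and $r_{t+1}$
exists, then the parameters of index $t+1$ satisfy one line of the following
table.
\[
\begin{array}{c|c|c|c|c}
&\sigma_{r_{t+1}}&(x',y',z')\succeq&d'&e'\\ \hline
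\mathrm{T1}&\pi_{jk}&(L,\ L+y+z,\ L+z)&y'&e+d\\
\mathrm{T2}&\pi_{ik}&(L+y+z,\ L,\ L+z)&y'&e+d\\
\mathrm{T3}&\pi_{ki}\text{ or }\pi_{kj}&(y+z,\ z,\ L)&y'+d&e\\
\mathrm{T4}&\pi_{ij}&(z,\ L,\ y+z)&y'-d&e\\
\mathrm{T5}&\pi_{ji}&(z,\ y+z,\ L)&y'-d&e
\end{array}
\]
\end{lemma}

\begin{proof}
The last two columns restate Definition~\ref{def:param}. Arnoux-Rauzy steps
increase the length vector for $\succeq$. This proves the first claim. It also
shows that $\ell_{r_{t+1}}\succeq(L,y+z,z)$ in the order $(i,j,k)$. After
reordering the coordinates, we get the cases $\pi_{ki}$, $\pi_{ij}$ and
$\pi_{ji}$.

In the other three cases, the path has to go through $O$. Then \eqref{eq:return}
gives $\ell_{r_{t+1}}\succeq(L,L+y+z,L+z)$ in the order $(i,j,k)$. This proves
T1 and T2. For $\pi_{kj}$ we obtain
\[
(x',y',z')\succeq(L,\ L+z,\ L+y+z)=(y+z,\ z,\ L)+x(1,1,0)+(y+z)(0,1,1).\qedhere
\]
\end{proof}

We use the lemma in the following way. Let $\Phi$ be a linear form in
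$(x,y,z,d,e)$, and suppose that its \emph{reduced form}
$\overline\Phi(x,y,z)=\Phi(x,y,z,y,0)$ is monotone. Then
$\Phi_1\geq\overline\Phi(1,1,1)$. On each line of the table, $\Phi'$ is the sum
of $\overline\Phi(x',y',z')$ and a linear form in $(d,e)$. So we get a lower
bound for $\Phi'$ by first substituting the values of $d'$ and $e'$, and then
replacing $(x',y',z')$ with the vector of that line.

\subsection{Invariant inequalities}\label{sec:invariant}

Consider the linear forms
\begin{align*}
P&=x+z-d-e,& K&=11x+6y+16z-17d-17e,\\
Q&=-x+z+d-e,& J&=6x+8y+10z-13d-17e.
\end{align*}
The reduced forms of $P$, $Q$, $K$ and $J$ have coefficients $(1,-1,1)$,
$(-1,1,1)$, $(11,-11,16)$ and $(6,-5,10)$, so they are monotone. The form $J$ is
the one that bounds the complexity. The other three serve to close the induction.

\begin{lemma}\label{lem:basic}
For every $t\geq1$, we have
\[
P\geq1,\qquad Q\geq1,\qquad x<y+z,\qquad 0\leq e<\min(x,y,z).
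\]
\end{lemma}

\begin{proof}
All four statements hold for $t=1$, since $(x_1,y_1,z_1)\succeq(1,1,1)$ and
$e_1=0$. The form $y+z-x$ is monotone too, and Lemma~\ref{lem:transitions} gives
the following lower bounds.
\[
\begin{array}{c|l|l|l}
&P'\geq&Q'\geq&y'+z'-x'\geq\\ \hline
\mathrm{T1}&P&P+2y+2z&x+2y+3z\\
\mathrm{T2}&P+2y+2z&P&x+z\\
\mathrm{T3}&P+2y&Q+2x&x+z\\
\mathrm{T4}&Q&P+2y&x+2y+z\\
\mathrm{T5}&Q+2x&P+2y&x+2y+z
\end{array}
\]
The first three statements follow by induction. For the last one, $e\geq0$ by
Lemma~\ref{lem:d}. If $t$ is not critical, then $e'=e$ and the smallest length
does not decrease. If $t$ is critical, then $P\geq1$ and \eqref{eq:critical} give
$e'=e+d<L\leq\min(x',y',z')$.
\end{proof}

\begin{lemma}[\bf Main inequality]\label{lem:main}
We have $K_t\geq16$ for all $t\geq1$, and $J_t\geq16$ for all $t\geq2$. Moreover,
$J_1\geq d_1+10$.
\end{lemma}

\begin{proof}
We have $K_1\geq\overline K(1,1,1)=16$ and $J_1=6P_1+y_1+4z_1\geq d_1+10\geq11$.
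It is therefore enough to show that $K\geq16$ and $J\geq11$ imply $K'\geq16$ and
$J'\geq16$. Lemma~\ref{lem:transitions} gives the following lower bounds.
\[
\begin{array}{c|l|l}
&K'\geq&J'\geq\\ \hline
\mathrm{T1}&16P+5y+5z-d-e&K\\
\mathrm{T2}&K+5x+21y+27z&K+11y+11z\\
\mathrm{T3}&K+5x+21y&J+4x+8y+z\\
\mathrm{T4}&11Q+6d+(5y+5z-6e)&11Q+5y+2d+6(x-e)\\
\mathrm{T5}&11Q+6d+(5y+5z-6e)+27x&11Q+5y+2d+6(x-e)+15x
\end{array}
\]
By Lemmas~\ref{lem:d} and~\ref{lem:basic}, the integers $x,y,z,d,P,Q$ are
positive, $d<y+z$, and $e<\min(x,y,z)$. Hence every entry of the table is at
least $16$.
\end{proof}

\subsection{The optimal bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound $q(n)\geq0$ is contained in Proposition~\ref{prop:formula}. Let
$t$ be critical and $n=n_t+d_t$. By \eqref{eq:peak} and \eqref{eq:critical},
\[
4n-15q(n)=2L_{t+1}-2-13d_t-17e_t\geq J_t-2.
\]
We apply Lemma~\ref{lem:main}. If $t\geq2$, we get $q(n)\leq(4n-14)/15$. If
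$t=1$, then $q(n)=d_1$, and we get $q(n)\leq(n-2)/4$. So the inequality
\begin{equation}\label{eq:envelope}
q(n)\leq\max\Bigl(0,\ \frac{n-2}4,\ \frac{4n-14}{15}\Bigr)
\end{equation}
holds at $n=0$ and at the right end of each interval on which $q$ has slope $1$.
The right side has slopes smaller than $1$, so \eqref{eq:envelope} holds
throughout these intervals. It is also non-decreasing, so \eqref{eq:envelope}
holds on the intervals where $q$ is constant. Thus \eqref{eq:envelope} holds for
all $n\geq0$. Its right side is at most $\frac4{15}n$, and equals $(4n-14)/15$
for $n\geq26$. Adding $2n+1$ gives both upper bounds.

For the converse, write $n\geq26$ as $n=15h+11+s$ with $h\geq1$ and
$-3\leq s\leq11$. Take a totally irrational vector in the cylinder of
Example~\ref{ex:extremal}. If $s\geq0$, then $q(n)\geq4h+2$. If $s<0$, then
$q(n)=4h+2+s$, because $d_2\geq5$. Hence
\[
\frac{34n+1}{15}-p(n)=4h+2+\frac{4s}{15}-q(n)
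\leq\max\Bigl(\frac{4s}{15},\ -\frac{11s}{15}\Bigr)<3,
\]
and the left side vanishes when $s=0$.
\end{proof}

\begin{remark}
The upper bounds need no irrationality assumption. They hold for
$\bu=\lim\tau_r(a^\infty)$, for every admissible sequence and every letter $a$.
Indeed, each prefix of $\bu$ is a factor of some $\tau_r(b)$. This is clear if
$|\tau_r(a)|\to\infty$. Otherwise $\sigma_r(a)=a$ for all large $r$, and then
$\sigma_r\cdots\sigma_{r+h-1}(b)$ ends with $a^h$ for $b\neq a$. Now $\tau_r(b)$
is a factor of the word generated from any totally irrational vector of
$[\sigma_0\cdots\sigma_{r-1}]$. It remains to choose a prefix of $\bu$ that
contains all its factors of length $n$.
\end{remark}

\section{Upper and Lower Growth Rates}\label{sec:rates}

\subsection{The values of the upper limit}

The pattern of Example~\ref{ex:extremal} can be reproduced at any scale, because
a long run of Arnoux-Rauzy steps makes the earlier values of $d$ and $e$
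negligible.

\begin{lemma}\label{lem:block}
Let $\nu\in\{1,2\}$ and $\theta\in[0,1]$. Suppose that
$(\pi_{23}\alpha_1)^{\nu+1}$ occurs at position $r_t$ in the directive sequence,
and that
\[
\bigl\|\,x_t^{-1}(y_t,\ z_t,\ d_{t-1},\ e_{t-1})-(\theta,\ 1-\theta,\ 0,\ 0)\,\bigr\|_\infty\leq\delta.
\]
Then, as $\delta\to0$ and with absolute implied constants,
\[
\rho_t^-=O(\delta),\qquad \rho_t^+=\frac\theta4+O(\delta),
\qquad\text{and, if $\nu=2$,}\quad
\rho_{t+1}^+=\frac{3+\theta}{18-3\theta}+O(\delta).
\]
\end{lemma}

\begin{proof}
Write $(x,y,z)=(x_t,y_t,z_t)$. We have $d_t=y+O(\delta x)$, $e_t=O(\delta x)$ and
$L_{t+1}=3x+4y+5z$. If $\nu=2$, then also $d_{t+1}=x+2y+2z$,
$e_{t+1}=y+O(\delta x)$ and $L_{t+2}=12x+16y+21z$. Up to $O(\delta)$, the three
quantities are therefore
\[
0,\qquad\frac{2y}{3x+5y+5z},\qquad\frac{2(x+3y+2z)}{13x+17y+23z}.
\]
It remains to evaluate them at $(1,\theta,1-\theta)$.
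\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\bff$ be a totally irrational vector satisfying the conclusion of
Lemma~\ref{lem:typical}. Fix $h\geq1$ and let $W=\alpha_3^h(\pi_{23}\alpha_1)^3$.
Let $U$ be one of the infinitely many loops such that the directive sequence
begins with $UW$. Write $\ell(U)=(l_1,l_2,l_3)$, and let $t$ be the index of the
first Poincar\'e step after $U$. Then
\[
(x_t,y_t,z_t)=(l_1+hl_3,\ l_2+hl_3,\ l_3).
\]
By \eqref{eq:loop}, $|l_1-l_2|\leq l_3$. If $t\geq2$, then $P_{t-1}\geq1$ and
\eqref{eq:return} give $d_{t-1}+e_{t-1}<L_{t-1}\leq l_3$. So
Lemma~\ref{lem:block} applies with $\nu=2$, $\theta=1$ and $\delta=1/h$. For
infinitely many $t$ we thus have $\rho_t^-=O(1/h)$ and
$\rho_{t+1}^+=\frac4{15}+O(1/h)$. Since $h$ is arbitrary, the first statement
follows from Corollary~\ref{cor:limits} and Theorem~\ref{thm:main}.

For the second statement, fix $\rho\in[0,\frac4{15}]$. If $\rho\leq\frac14$, put
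$\nu=1$ and $\theta=4\rho$. Otherwise put $\nu=2$ and choose $\theta\in[0,1]$
with $(3+\theta)/(18-3\theta)=\rho$. This is possible because this function goes
from $\frac16$ to $\frac4{15}$, and we then have $\theta/4<\rho$. Consider the
loop
\[
B=(\pi_{23}\alpha_1)^{\nu+1}\,\pi_{21}\alpha_3.
\]
In a sequence made of copies of $B$ separated by Arnoux-Rauzy steps, the critical
indices are exactly those of the first $\nu$ Poincar\'e steps of each copy.

Let $\phi_1,\phi_2,\dots$ enumerate the non-zero linear forms with integer
coefficients. We construct loops $U_0,U_1,\dots$, starting from the empty word.
Given $U_{s-1}$, use Lemma~\ref{lem:avoid} to extend it by Arnoux-Rauzy steps to
a loop $U$ such that $\phi_s$ has no zero in $[U]$. Choose coprime positive
integers $a,b$ with $|a/(a+b)-\theta|<1/s$.

On vectors of the form $(y+z,y,z)$, the linear maps \eqref{eq:step} associated
with $\alpha_2$ and $\alpha_3$ act by $(y,z)\mapsto(y,y+z)$ and
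$(y,z)\mapsto(y+z,z)$. By Euclid's algorithm, some word
$V\in\{\alpha_2,\alpha_3\}^*$ therefore sends $(1,1,0)$ to $(a+b,a,b)$. By
linearity,
\[
\ell(U\alpha_3^hV)=\ell(UV)+h\,|U(3)|\,(a+b,\ a,\ b).
\]
Put $U_s=U\alpha_3^hVB$, and let $t$ be the index of the first Poincar\'e step of
this last copy of $B$. The numbers $d_{t-1}$ and $e_{t-1}$ do not depend on $h$.
So we can choose $h$ large enough for Lemma~\ref{lem:block} to apply with
$\delta=2/s$.

The compact sets $[U_s]$ are nested, so they have a common point $\bff$. No
$\phi_s$ vanishes at $\bff$. Hence $\bff$ is totally irrational, and its
directive sequence begins with every $U_s$. Lemma~\ref{lem:block} gives
$\limsup\rho_t^+=\rho$, so $\limsup p(n)/n=2+\rho$. Values outside
$[2,\frac{34}{15}]$ are excluded by Theorem~\ref{thm:main}.
\end{proof}

\subsection{The largest lower limit}

We need one more invariant inequality.

\begin{lemma}\label{lem:seven}
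If $t$ is critical, then $L_{t+1}\geq7e_{t+1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:critical}, it is enough to show that $I=3x+4y+5z-7d-7e$ is
non-negative at every index. Its reduced form $3x-3y+5z$ is monotone. So
$I_1\geq5$, and Lemma~\ref{lem:transitions} gives the following lower bounds.
\[
\begin{array}{c|l}
&I'\geq\\ \hline
\mathrm{T1}&\frac12(I+7P)+z\\
\mathrm{T2}&I+2x+4y+8z\\
\mathrm{T3}&I+2x+4y\\
\mathrm{T4}&3Q+2(y-e)+2(z-e)+4d\\
\mathrm{T5}&3Q+2(y-e)+2(z-e)+4d+8x
\end{array}
\]
We conclude by induction, using Lemma~\ref{lem:basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that $\liminf p(n)/n>\frac{33}{16}$. By Corollary~\ref{cor:limits}, there
are infinitely many critical indices, and all large ones satisfy
$\rho_t^->\frac1{16}$, that is,
\begin{equation}\label{eq:33}
L_{t+1}-d_t<33e_t.
\end{equation}
Note also that, by Lemma~\ref{lem:d},
\begin{equation}\label{eq:3L}
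3x_t+4y_t+5z_t-d_t\geq3L_t.
\end{equation}
We determine the tail of the directive sequence in three steps.

\medskip
{\bf Step 1.} \emph{All large indices are critical.} Otherwise there are
arbitrarily large $s$ such that $s-1$ is critical and $s$ is not. Let $t>s$ be
the next critical index, so that $e_t=e_s$. By \eqref{eq:step} and
Lemmas~\ref{lem:basic} and~\ref{lem:seven},
\[
L_t\geq L_s+y_s+2z_s\geq\tfrac32L_s+z_s\geq\tfrac{23}2\,e_s.
\]
Then \eqref{eq:critical} and \eqref{eq:3L} give
$L_{t+1}-d_t\geq\frac{69}2e_t$, which contradicts \eqref{eq:33}.

\medskip
{\bf Step 2.} \emph{For large $t$, the word between the positions $r_t$ and
$r_{t+1}$ is $\alpha_{i_t}$.} By Step 1, this word is
$\alpha_{j_t}^h\alpha_{i_t}V$, where $V$ consists of Arnoux-Rauzy steps. By
\eqref{eq:return}, each letter of $V$ adds at least $2L_t$ to the sum of the
lengths. Hence
\[
L_{t+1}\geq3x_t+4y_t+5z_t+4h(y_t+z_t)+2|V|L_t.
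\]
Lemma~\ref{lem:basic} gives $4(y_t+z_t)>2L_t$. So if $h+|V|\geq1$, then
\eqref{eq:3L} and Lemma~\ref{lem:seven} give $L_{t+1}-d_t\geq5L_t\geq35e_t$,
which contradicts \eqref{eq:33}.

\medskip
{\bf Step 3.} \emph{The transition {\rm T2} occurs finitely many times.} By Steps
1 and 2, for large $t$ we have $d_t=y_t$, and $(x_{t+1},y_{t+1},z_{t+1})$ is
equal to the vector of line T1 or T2. In both cases
\[
L_{t+2}-d_{t+1}=3x_{t+1}+3y_{t+1}+5z_{t+1}=11x_t+14y_t+19z_t.
\]
Suppose that T2 occurs between a large index $s$ and $s+1$. Write $x,y,z,L,d,e$
for the parameters of index $s$. Then
\[
L_{s+3}-d_{s+2}=11(L+y+z)+14L+19(L+z)=33L+11x+22y+41z,
\]
while $e_{s+2}=L+d+e$. Since $d=y$, Lemma~\ref{lem:basic} gives both $d+e<x+z$
and $d+e<y+z$. Therefore $33(d+e)<11x+22y+33z$, which contradicts \eqref{eq:33}
for $t=s+2$.

\medskip
So the directive sequence ends with $(\pi_{jk}\alpha_i)^\infty$. Conversely,
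assume that it has such a tail. For large $t$,
\[
x_{t+1}=L_t,\qquad z_{t+1}=z_t+L_t,\qquad y_{t+1}=y_t+z_{t+1},\qquad
d_t=y_t,\qquad e_{t+1}=e_t+y_t.
\]
The first three relations define a positive matrix with characteristic polynomial
$X^3-5X^2+4X-1$. By the Perron--Frobenius theorem, $L_t\sim c\lambda^t$ for some
$c>0$. Summing geometric series, we get in turn
\[
z_t\sim\frac{L_t}{\lambda-1},\qquad
d_t\sim\frac{\lambda L_t}{(\lambda-1)^2},\qquad
e_t\sim\frac{\lambda L_t}{(\lambda-1)^3}.
\]
Thus $d_t/e_t\to\lambda-1$ and $L_{t+1}/e_t\to(\lambda-1)^3=2\lambda^2-\lambda$.
It follows that
\[
\rho_t^-\to\frac1{\lambda(\lambda-1)}=\lambda-4
\qquad\text{and}\qquad
\rho_t^+\to\frac\lambda{\lambda^2-1},
\]
and Corollary~\ref{cor:limits} gives the two stated limits.

Finally, this case does occur. The normalized Perron eigenvector of
$M_{\pi_{23}\alpha_1}$ lies in every cylinder $[(\pi_{23}\alpha_1)^h]$. It is
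totally irrational because $X^3-5X^2+4X-1$ is irreducible over $\QQ$.
\end{proof}

\section{Conclusion}

The two extremal problems for $p(n)/n$ have solutions of different kinds. The
upper limit is largest when $(\pi_{jk}\alpha_i)^2\pi_{jk}$ follows arbitrarily
long runs of $\alpha_k$, and this happens for almost every vector. The lower
limit is largest only when $\pi_{jk}\alpha_i$ is eventually repeated without
interruption.

Two finer questions are left open. For $n\geq26$ with $n\not\equiv11\pmod{15}$,
Theorem~\ref{thm:main} gives the largest possible value of $p(n)$ only up to an
error smaller than $3$. We also have not described the set of values of
$\liminf p(n)/n$ inside $[2,\frac{33}{16}]$. Proposition~\ref{prop:formula}
reduces both questions to the study of the recurrence of
Definition~\ref{def:param}.

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
We follow the idea of Kerckhoff \cite{Ker85}: from any cylinder, the three
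lengths become comparable with a probability that is bounded below.

Let $\mu$ be the normalized area on $\Delta$. If a non-negative unimodular matrix
has column sums $c_1,c_2,c_3$, the cone spanned by its columns meets $\Delta$ in
a triangle of measure $1/(c_1c_2c_3)$. Let $V$ be admissible, with
$\ell(V)=(l_1,l_2,l_3)$. We claim that the letters can be named so that
\[
l_i=\max(l_1,l_2,l_3),\qquad \mu[V]\leq\frac2{l_i^2\,l_j},\qquad
V_h=V\alpha_j^h\alpha_i\ \text{ is a loop for all }h\geq0.
\]
If $V$ ends at $H_{jk}$, then it ends with $\pi_{jk}$ followed by a power of
$\alpha_j$, so $l_i$ is the largest length. Moreover
$\mu[V]=1/(l_il_j(l_i+l_k))$, and the claim holds. If $V$ is a loop, name the
letters so that $l_j\leq l_k\leq l_i$. Then $l_i\leq2l_k$ by \eqref{eq:loop}, and
$\mu[V]=1/(l_il_jl_k)$. So the claim holds again.

Fix a loop $W$ and let $N=\max_a|W(a)|$. The entries of $\ell(V_h)$ are at most
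$2(l_i+hl_j)$, so those of $\ell(V_hW)$ are at most $2N(l_i+hl_j)$. The cylinders
$[V_hW]$ lie in $[V]$ and have disjoint interiors. Their total measure is at
least
\[
\frac1{8N^3}\sum_{h\geq0}\frac1{(l_i+hl_j)^3}
\geq\frac1{16N^3\,l_i^2\,l_j}\geq\frac{\mu[V]}{32N^3}.
\]

For $r\geq0$, let $Z_r$ be the set of totally irrational vectors whose directive
sequence has no prefix $UW$ with $U$ a loop of at least $r$ letters. We have
shown that
\[
\mu(Z_r\cap[V])\leq\Bigl(1-\frac1{32N^3}\Bigr)\mu[V]
\]
for every admissible $V$ of at least $r$ letters. Up to a null set, $Z_r$ belongs
to the $\sigma$-algebra generated by the cylinders. By L\'evy's zero-one law,
$\mu(Z_r\cap[V])/\mu[V]$ tends to $1$ along the prefixes $V$ of the directive
sequence of almost every point of $Z_r$. Hence $\mu(Z_r)=0$. The lemma follows,
since there are countably many pairs $(r,W)$.
\end{proof}

\end{document}
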